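\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hot Spots on Simply Connected Domains\\ via Two Explicit Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every first positive Neumann eigenfunction
of a bounded simply connected planar Lipschitz domain attains its
extrema only on the boundary. Given an interior critical point, we write
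down two vector fields in terms of the Riemann map and the Bessel
function $J_0$. A pointwise identity shows that one of them violates the
divergence--curl form of the Poincar\'e inequality. The smooth-domain
theorem of OpenAI is not used. The proof applies to every simply
connected planar domain of finite area on which such an eigenfunction
exists.
\end{abstract}

\section{Introduction and statement of main results}
\label{sec:intro}

For a domain $\Omega\subset\R^2$ of finite area, put
\begin{equation}\label{eq:Lambda}
 \Lambda_\Omega^{\mathrm N}
 =\inf\left\{\frac{\int_\Omega|\nabla\alpha|^2}{\int_\Omega\alpha^2}:
 0\ne\alpha\in H^1(\Omega),\ \int_\Omega\alpha=0\right\},
\end{equation}
and let $E_1(\Omega)$ consist of the functions $u\in H^1(\Omega)$ of mean
zero such that
\begin{equation}\label{eq:weak}
 \int_\Omega\nabla u\cdot\nabla\alpha
 =\Lambda_\Omega^{\mathrm N}\int_\Omega u\alpha
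 \qquad(\alpha\in H^1(\Omega)).
\end{equation}
These functions are smooth in $\Omega$. When $\Omega$ is bounded and
Lipschitz, $\Lambda_\Omega^{\mathrm N}$ is the first positive Neumann
eigenvalue, $E_1(\Omega)$ is its eigenspace, and
$E_1(\Omega)\subset C(\overline\Omega)$ by \cite[Theorem~3.14]{Nittka}.

Rauch's hot spots conjecture \cite{Rauch} concerns the location of the
extrema of these functions. The strongest of the formulations in
\cite{BB} is
\begin{equation}\tag{HS1}\label{eq:HS1}
 \min_{\partial\Omega}u<u(p)<\max_{\partial\Omega}u
 \qquad(p\in\Omega,\ 0\ne u\in E_1(\Omega)).
\end{equation}
Our purpose is to give an elementary proof of the main theorem of
Ba\~nuelos \cite{Banuelos}.

\begin{theorem}[Lipschitz domains]\label{thm:lipschitz}
If $\Omega\subset\R^2$ is a bounded simply connected Lipschitz domain,
then \eqref{eq:HS1} holds.
\end{theorem}

We obtain it from a statement in which the boundary plays no role.

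\begin{theorem}[Domains of finite area]\label{thm:area}
Let $\Omega\subset\R^2$ be a simply connected domain of finite area, and
let $0\ne u\in E_1(\Omega)$. Then $\nabla u(p)\ne0$ for every
$p\in\Omega$.
\end{theorem}

The eigenvalue may be multiple in both theorems. In
Theorem~\ref{thm:area} the domain may be unbounded, and the embedding
$H^1(\Omega)\subset L^2(\Omega)$ need not be compact.

Earlier positive results treat special classes, such as obtuse
triangles \cite{BB}, convex domains with two axes of symmetry \cite{JN},
lip domains \cite{AB}, and all triangles \cite{JM}. For domains with
holes the conjecture fails \cite{BW,Burdzy2005}.

OpenAI \cite{OpenAI} proved Theorem~\ref{thm:area} for bounded smooth
domains by means of a reciprocal Green kernel; see
\cite{BanuelosExposition} for an exposition. Taking that theorem as an
input, Burdzy \cite{BurdzyNote} and Ba\~nuelos \cite{BanuelosNote}
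obtained non-strict conclusions on rough domains with a simple
eigenvalue. The proof of Theorem~\ref{thm:lipschitz} in \cite{Banuelos}
takes the same input and adds nodal analysis, a thin-strip perturbation,
and a conformal exhaustion. Interior critical points were excluded on
piecewise smooth domains with convex corners in \cite{Pineda}, and on
bounded H\"older domains by Li \cite{Li}. To our knowledge,
Theorem~\ref{thm:area} is new for planar domains outside the class
treated by Li.

The closest works are two papers that prove
Theorem~\ref{thm:lipschitz}, and the nonvanishing of the gradient,
without using the smooth theorem. Deng, Jiang, Yang, and Zou \cite{DJYZ}
pass to the disk and multiply the boundary values of the gradient by
$\cos\theta$ and $\sin\theta$. They extend the products by solving
boundary value problems, and compare energies through a Green formula
and the positivity of a kernel. Deng, Jiang, and Yang \cite{DJY} extend
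the products by splitting the gradient into two parts, one of them
antiholomorphic. They select that part by a weighted orthogonality
condition, apply H\"ormander's $L^2$ estimate on smaller disks, and pass
to the limit by compactness. Both papers also treat curved surfaces,
which we do not.

Several of our ingredients are borrowed. The variational principle for
vector fields is due to Rohleder \cite{Rohleder}. Testing it with
multiples of the gradient and summing the energies is the strategy of
\cite{OpenAI}. The two multipliers are those of \cite{DJYZ}, and our
fields have the algebraic form of \cite[(3.4)--(3.5)]{DJY}. Subtracting
a multiple of $J_0$ at a critical point is a device of Miyamoto
\cite{Miyamoto}, who used it to count nodal domains.

What is new is the choice of the splitting and the identity that results
from it. We split $\nabla u$ into the gradients of two solutions of the
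Helmholtz equation, one of them radial. The fields are then given in
closed form, and the sum of their energy densities is a divergence minus
a sum of squares (Lemma~\ref{lem:identity}). No auxiliary equation has
to be solved, and no kernel, $\bar\partial$ estimate, compactness
argument, or approximation of the domain is needed.

\paragraph{Outline of the proof of Theorem~\ref{thm:area}.}
Scale so that $\Lambda_\Omega^{\mathrm N}=1$, and suppose that
$\nabla u(0)=0$.

\emph{Step 1. A lower bound.} Every field $X$ tangent to the boundary
has nonnegative energy
\[
 \mathcal E(X)=\int_\Omega\bigl((\diver X)^2+(\curl X)^2-|X|^2\bigr).
\]

\emph{Step 2. Two fields.} Write $u=v+h$ with $h=u(0)J_0(|z|)$. Let
$\phi:\Omega\to\D$ be conformal with $\phi(0)=0$, and put
\[
 X_j=\overline{b_j}\,\nabla v+b_j\nabla h,\qquad
 b_1=\frac{\phi+\phi^{-1}}2,\qquad b_2=\frac{\phi-\phi^{-1}}{2i},
\]
where $\phi^{-1}=1/\phi$. The zeros of $\nabla v$ and $\nabla h$ at the
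origin absorb the poles of $b_j$. The fields are tangent because $b_j$
is real where $|\phi|=1$.

\emph{Conclusion.} A direct computation gives
\[
 \mathcal E(X_1)+\mathcal E(X_2)
 =-\int_\Omega\Bigl(v^2+2u(0)^2\sum_{n\ge2}J_n(|z|)^2\Bigr)
 \bigl(1+|\phi|^{-4}\bigr)|\phi'|^2<0,
\]
which contradicts Step~1.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains Step~1 and a rule for integrating by
parts. The fields are constructed, and their energy is computed, in
Section~\ref{sec:fields}. Both theorems are deduced in
Section~\ref{sec:proofs}.

\subsection{Notation and conventions}

\emph{Functions and fields.} Sobolev spaces and $C_c^\infty(\Omega)$
consist of real functions, and $\|\cdot\|$ is the $L^2(\Omega)$ norm. We
write $z=x+iy$ and regard vector fields as complex functions, with
$X\cdot Y=\re(\overline XY)$. For real or complex $f$, set
\[
 \nabla f=f_x+if_y,\qquad Df=f_x-if_y.
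\]
Then $D\nabla=\nabla D=\Delta$ and $DX=\diver X+i\curl X$, so
$\mathcal E(X)=\|DX\|^2-\|X\|^2$. If $b$ is holomorphic, then
$\nabla b=D\overline b=0$ and $Db=2b'$.

\emph{Point singularities.} Let a field be smooth and bounded on a
punctured disk, with bounded divergence (or curl) there. Then the
pointwise divergence (or curl) is also the distributional one on the
full disk. Indeed, a cutoff that removes a disk of radius $\varepsilon$
has a gradient of $L^1$ norm $O(\varepsilon)$.

\emph{Bessel functions.} We use the following facts
\cite[\S\S10.2, 10.6, 10.23]{DLMF}. The function $J_0(|z|)$ is an entire
function of $|z|^2$, equals $1$ at the origin, and solves $\Delta f=-f$.
Moreover $J_0'=-J_1$, $J_2(r)\sim r^2/8$ as $r\to0$, and
\begin{equation}\label{eq:parseval}
 J_0(r)^2+2\sum_{n\ge1}J_n(r)^2=1\qquad(r\ge0).
\end{equation}
The last formula is Parseval's identity for
$e^{ir\sin\theta}=\sum_{n\in\mathbb Z}J_n(r)e^{in\theta}$. It shows that
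$J_0$ and $J_1$ are bounded on $[0,\infty)$.

\section{Spectral preliminaries and tangent fields}
\label{sec:prelim}

In this section and the next, $\Omega$ is a simply connected domain of
finite area with $0\in\Omega$ and $\Lambda_\Omega^{\mathrm N}=1$.

\subsection{The divergence--curl inequality}

We first need P\'olya's comparison between the Neumann and Dirichlet
problems \cite{Polya}, in its non-strict form. The plane-wave argument
is Filonov's \cite{Filonov}.

\begin{lemma}[Dirichlet comparison]\label{lem:dirichlet}
Every $\beta\in C_c^\infty(\Omega)$ satisfies
$\|\beta\|\le\|\nabla\beta\|$.
\end{lemma}

\begin{proof}
Fix $0<t<1$ and put $q(f)=\|f_x\|^2+\|f_y\|^2-t^2\|f\|^2$ for complex
$f$. By \eqref{eq:Lambda}, $q(f)>0$ if $f\ne0$ has mean zero. The
function $w=e^{itx}$ has $q(w)=0$, so its mean is not zero. Choose
$c\in\C$ so that $\beta+cw$ has mean zero. Since $\Delta w=-t^2w$ and
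$\beta$ has compact support, the cross term in $q(\beta+cw)$ vanishes.
Hence $q(\beta)=q(\beta+cw)\ge0$. Now let $t\uparrow1$.
\end{proof}

Call a field $X\in L^2(\Omega;\C)$ \emph{tangent} if
$DX\in L^2(\Omega;\C)$ and
\begin{equation}\label{eq:tangent}
 \int_\Omega(X\cdot\nabla\alpha+\alpha\diver X)=0
 \qquad(\alpha\in H^1(\Omega)\cap L^\infty(\Omega)).
\end{equation}
The next lemma is the part of Rohleder's principle \cite{Rohleder} that
we need, with a proof valid for arbitrary boundaries.

\begin{lemma}[Nonnegative energy]\label{lem:energy}
Every tangent field $X$ satisfies $\mathcal E(X)\ge0$.
\end{lemma}

\begin{proof}
Consider the functions $\omega=\alpha+i\beta$, where
$\alpha\in H^1(\Omega)\cap L^\infty(\Omega)$ has mean zero and
$\beta\in C_c^\infty(\Omega)$. The field $i\nabla\beta$ is
divergence-free and compactly supported, so it is orthogonal to
$\nabla\alpha$. By \eqref{eq:Lambda} and Lemma~\ref{lem:dirichlet},
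\[
 \|\nabla\omega\|^2=\|\nabla\alpha\|^2+\|\nabla\beta\|^2\ge\|\omega\|^2.
\]
Using \eqref{eq:tangent} for $\alpha$ and the definition of the weak curl
for $\beta$, we get
\[
 \Bigl|\int_\Omega X\cdot\nabla\omega\Bigr|
 =\Bigl|\int_\Omega DX\cdot\omega\Bigr|\le\|DX\|\,\|\nabla\omega\|.
\]
Thus $\|X\|\le\|DX\|$ follows once we know that the fields $\nabla\omega$
are dense in the real Hilbert space $L^2(\Omega;\C)$.

Let $Y$ be orthogonal to all of them. Then $DY=0$ in distributions, so
$Y$ is smooth and curl-free. Since $\Omega$ is simply connected,
$Y=\nabla f$ for a smooth real $f$. The truncation
$f_n=\max\{-n,\min\{f,n\}\}$ lies in $H^1(\Omega)$, because the area is
finite. Taking for $\omega$ the function $f_n$ minus its mean gives
$\int_{\{|f|<n\}}|Y|^2=0$ for every $n$. Hence $Y=0$.
\end{proof}

\subsection{Integration by parts}

Let $\phi$ map $\Omega$ conformally onto the unit disk $\D$, with
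$\phi(0)=0$. Then $\|\phi'\|^2=\pi$. Put
\[
 \Omega'=\{z\in\Omega:|\phi(z)|>1/2\},
\]
so that $\Omega\setminus\Omega'$ is compact. Measuring the distance to
the boundary by $1-|\phi|$ lets us dispense with traces.

\begin{lemma}[Conformal cutoff]\label{lem:cutoff}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] If $f\in C^\infty(\Omega)\cap H^1(\Omega)$, then
$f\phi'\in L^2(\Omega;\C)$.
\item[\textup{(b)}] If $Y$ is a locally integrable field with
$\diver Y\in L^1(\Omega)$ and
$\displaystyle\int_{\Omega'}\frac{|Y|\,|\phi'|}{1-|\phi|}<\infty$, then
$\displaystyle\int_\Omega\diver Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $f=g\circ\phi$. Then $\|f\phi'\|^2=\int_\D g^2$ and
$\int_\D|\nabla g|^2=\|\nabla f\|^2<\infty$. For $1/2<r<1$, the
Cauchy--Schwarz inequality gives
\[
 |g(re^{i\theta})-g(\tfrac12e^{i\theta})|^2
 \le\int_{1/2}^1|\nabla g(se^{i\theta})|^2\,s\,ds.
\]
Integration in $\theta$ and $r$ shows that $g\in L^2(\D)$.

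(b) Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and
$\eta=1$ on $[2,\infty)$. For $0<\varepsilon<1/4$, the function
$\eta_\varepsilon=\eta((1-|\phi|)/\varepsilon)$ belongs to
$C_c^\infty(\Omega)$, and
\[
 \Bigl|\int_\Omega\eta_\varepsilon\diver Y\Bigr|
 =\Bigl|\int_\Omega Y\cdot\nabla\eta_\varepsilon\Bigr|
 \le2\max|\eta'|\int_{\{1-|\phi|\le2\varepsilon\}}
 \frac{|Y|\,|\phi'|}{1-|\phi|}.
\]
Let $\varepsilon\downarrow0$ and use dominated convergence on both sides.
\end{proof}

\section{Two explicit fields at a critical point}
\label{sec:fields}

Throughout this section, $u\in E_1(\Omega)$ and $\nabla u(0)=0$.

\subsection{Construction and tangency}

Put
\[
 m=u(0),\qquad h(z)=mJ_0(|z|),\qquad v=u-h.
\]
Both $h$ and $v$ belong to $H^1(\Omega)$ and solve $\Delta f=-f$, and
$h$ and $\nabla h$ are bounded. Since $v(0)=0$ and $\nabla v(0)=0$,
\begin{equation}\label{eq:vanishing}
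 v=O(|z|^2),\qquad\nabla v=O(|z|)\qquad(z\to0).
\end{equation}
On $\Omega\setminus\{0\}$ define
\[
 b_1=\frac12\Bigl(\phi+\frac1\phi\Bigr),\qquad
 b_2=\frac1{2i}\Bigl(\phi-\frac1\phi\Bigr),\qquad
 X_j=\overline{b_j}\,\nabla v+b_j\nabla h\quad(j=1,2).
\]
Because $b_j$ is holomorphic,
\begin{equation}\label{eq:DX}
 DX_j=-\overline{b_j}\,v+D(b_j\nabla h)
     =-(\overline{b_j}\,v+b_jh)+(Db_j)\nabla h.
\end{equation}

We check first that Lemma~\ref{lem:energy} applies to these fields.

\begin{lemma}[Tangency]\label{lem:tangent}
The fields $X_1$ and $X_2$ are tangent.
\end{lemma}

\begin{proof}
The pole of $b_j$ at $0$ is simple, and $\nabla h$ is $z$ times a smooth
function. Hence $b_j\nabla h$ is smooth at $0$. By \eqref{eq:vanishing}
and \eqref{eq:DX}, $X_j$ and $DX_j$ are bounded near $0$, so
\eqref{eq:DX} holds in distributions on $\Omega$. On $\Omega'$ we have
$|b_j|\le2$ and $|Db_j|\le5|\phi'|$. Therefore
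$X_j,DX_j\in L^2(\Omega;\C)$.

Put $a_1=\re\phi$ and $a_2=\im\phi$. These are bounded functions in
$H^1(\Omega)$, and
\[
 |b_j-a_j|=\frac{1-|\phi|^2}{2|\phi|}\le2(1-|\phi|)
 \qquad\text{on }\Omega'.
\]
Given $\alpha\in H^1(\Omega)\cap L^\infty(\Omega)$, let
$Y=\alpha(X_j-a_j\nabla u)$. Since $\nabla u=\nabla v+\nabla h$,
\[
 \frac{|Y|\,|\phi'|}{1-|\phi|}
 \le2|\alpha|\,(|\nabla v|+|\nabla h|)\,|\phi'|
 \qquad\text{on }\Omega',
\]
and the right side is integrable. By the product rule,
\[
 \diver Y=\bigl[X_j\cdot\nabla\alpha+\alpha\diver X_j\bigr]
 -\bigl[\nabla u\cdot\nabla(a_j\alpha)-u\,a_j\alpha\bigr].
\]
Both brackets are integrable. The second has integral zero by
\eqref{eq:weak}, because $a_j\alpha\in H^1(\Omega)$.
Lemma~\ref{lem:cutoff}(b) shows that the first has integral zero as
well, which is \eqref{eq:tangent}.
\end{proof}

\subsection{The energy identity}

The sum of the two energy densities is expressed through
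\[
 \chi=\frac{(1-|\phi|^2)^2}{2|\phi|^2},\qquad
 k=m^2-h^2,\qquad W=v^2+k-2|\nabla h|^2.
\]
We have $1+\chi=\frac12(|\phi|^2+|\phi|^{-2})$ and
$|\nabla h|^2=m^2J_1(|z|)^2$. Together with \eqref{eq:parseval}, this
gives
\begin{equation}\label{eq:signs}
 \Delta\chi=2\bigl(1+|\phi|^{-4}\bigr)|\phi'|^2>0,\qquad
 W=v^2+2m^2\sum_{n\ge2}J_n(|z|)^2\ge0.
\end{equation}

\begin{lemma}[Pointwise identity]\label{lem:identity}
Let $Z=(k+v^2)\nabla\chi+\chi\nabla(k-v^2)$. On $\Omega\setminus\{0\}$,
\begin{equation}\label{eq:identity}
 \sum_{j=1}^2\bigl(|DX_j|^2-|X_j|^2\bigr)
 =u^2-|\nabla u|^2+\tfrac12\diver Z-\tfrac12W\Delta\chi.
\end{equation}
\end{lemma}

\begin{proof}
The definitions give $\sum b_j^2=1$ and $\sum|b_j|^2=1+\chi$. Apply $D$
to both relations, and $\nabla D$ to the second, to get
\[
 \sum b_jDb_j=0,\qquad\sum\overline{b_j}\,Db_j=D\chi,\qquad
 \sum|Db_j|^2=\Delta\chi.
\]
Expanding the squares in the definition of $X_j$ and in \eqref{eq:DX},
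we find
\begin{align*}
 \sum|X_j|^2
 &=(1+\chi)(|\nabla v|^2+|\nabla h|^2)+2\nabla v\cdot\nabla h\\
 &=|\nabla u|^2+\chi(|\nabla v|^2+|\nabla h|^2),\\[2pt]
 \sum|DX_j|^2
 &=(1+\chi)(v^2+h^2)+2vh+|\nabla h|^2\Delta\chi
   -2\re\sum(b_jv+\overline{b_j}\,h)(Db_j)\nabla h\\
 &=u^2+\chi(v^2+h^2)+|\nabla h|^2\Delta\chi-2h\nabla\chi\cdot\nabla h.
\end{align*}
The equations for $v$ and $h$ give
$\Delta(k-v^2)=2(v^2+h^2-|\nabla v|^2-|\nabla h|^2)$, and
$\nabla k=-2h\nabla h$. The left side of \eqref{eq:identity} therefore
equals
\[
 u^2-|\nabla u|^2+\tfrac12\chi\Delta(k-v^2)+\nabla\chi\cdot\nabla k
 +|\nabla h|^2\Delta\chi.
\]
So does the right side, because
$\diver Z=\chi\Delta(k-v^2)+2\nabla\chi\cdot\nabla k+(k+v^2)\Delta\chi$.
\end{proof}

It remains to see that $Z$ carries no flux through the origin or through
the boundary.

\begin{proposition}[Total energy]\label{prop:total}
We have
$\displaystyle\mathcal E(X_1)+\mathcal E(X_2)
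=-\frac12\int_\Omega W\Delta\chi$.
\end{proposition}

\begin{proof}
Near the origin, write
\[
 Z=\nabla(\chi k)+v^2\nabla\chi-\chi\nabla(v^2),\qquad
 \diver Z=\Delta(\chi k)+v^2\Delta\chi-\chi\Delta(v^2).
\]
The functions $|z|^2\chi$ and $k/|z|^2$ are smooth at $0$, and hence so
is $\chi k$. The derivatives of $\chi$ of order $\ell$ are
$O(|z|^{-2-\ell})$. By \eqref{eq:vanishing}, $Z$ and $\diver Z$ are
bounded near $0$. In particular, $\diver Z$ is the distributional
divergence on $\Omega$.

On $\Omega'$ we have $\chi\le C(1-|\phi|)$,
$|\nabla\chi|\le C(1-|\phi|)|\phi'|$, and $\Delta\chi\le C|\phi'|^2$.
Since $k$ and $\nabla k$ are bounded,
\[
 W\Delta\chi+\frac{|Z|\,|\phi'|}{1-|\phi|}
 \le C\bigl(|\phi'|^2+|v\phi'|^2+|\phi'|+|v\phi'|\,|\nabla v|\bigr)
 \qquad\text{on }\Omega'.
\]
The right side is integrable by Lemma~\ref{lem:cutoff}(a). Hence
\eqref{eq:identity} shows that $\diver Z\in L^1(\Omega)$, and
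Lemma~\ref{lem:cutoff}(b) gives $\int_\Omega\diver Z=0$. Finally,
$\|\nabla u\|=\|u\|$ by \eqref{eq:weak}. Integrating
\eqref{eq:identity} completes the proof.
\end{proof}

\section{Absence of critical points and strict boundary attainment}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
A nonzero function of mean zero is not constant, so \eqref{eq:weak} with
$\alpha=u$ gives $\Lambda_\Omega^{\mathrm N}>0$. Suppose that
$\nabla u(p)=0$. After a translation and a dilation, $p=0$ and
$\Lambda_\Omega^{\mathrm N}=1$. Lemmas~\ref{lem:energy}
and~\ref{lem:tangent} and Proposition~\ref{prop:total} give
\[
 0\le\mathcal E(X_1)+\mathcal E(X_2)=-\frac12\int_\Omega W\Delta\chi.
\]
By \eqref{eq:signs}, $W$ vanishes identically. Since $J_2(|z|)\ne0$ for
small $z\ne0$, this forces $m=0$ and $v\equiv0$. Thus $u\equiv0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
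Let $0\ne u\in E_1(\Omega)$. Being continuous on the compact set
$\overline\Omega$, the function $u$ has a maximum and a minimum there.
By Theorem~\ref{thm:area}, neither is attained at a point of $\Omega$.
This is \eqref{eq:HS1}.
\end{proof}

\begin{remark}[Rough boundaries]
The Lipschitz hypothesis was used only to give $u$ continuous boundary
values. On any simply connected domain of finite area,
Theorem~\ref{thm:area} shows that a nonzero $u\in E_1(\Omega)$ has no
local extremum. Consequently
$\inf_\Omega u<u(p)<\sup_\Omega u$ for all $p\in\Omega$, and no component
of $\{u>t\}$ or $\{u<t\}$ has compact closure in $\Omega$.
\end{remark}

\section*{AI Disclosure}
The argument and the text were produced by Claude (Anthropic). They have
not been checked by a human referee.

\end{document}
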